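# Exact mode expansion of the time evolution for charged black holes in a cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical evolutions of a charged scalar field around a Reissner-Nordström black hole in a cavity reproduce the lowest few frequencies of the frequency domain problem. We prove an exact version of this agreement, for all sub-extremal charged backgrounds, field charges and masses, multipoles and mirror radii. For data vanishing near the horizon, each multipole of the field equals the sum of all its mirrored states once the last outgoing light ray from the data has reached the mirror. There is no remainder, and no earlier time works. The series converges absolutely, up to and including the horizon, and all overtones outside a set of density zero are excited. A general smooth solution has such an expansion at late times if and only if it is analytic at the horizon, which covers Gaussian data. At one exceptional mirror radius we prove only the expansion, with nearby modes grouped. Finally, if the cavity contains the photon sphere, the joint sum over overtones and multipoles can fail to converge absolutely at every time.

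## I. Introduction

A wave of charge $q$ and frequency $0<\omega<qQ/r_+$ is amplified by a Reissner-Nordström (RN) black hole (BH) of charge $Q$ and horizon radius $r_+$ [1]. A surrounding mirror turns the amplification into an instability, the charged version of the BH bomb [2]. Its modes, the *mirrored states*, were computed in [3] and surveyed in [4]. Its non-linear stage was simulated in [5].

Degollado and Herdeiro [6] evolved test fields in this cavity. They recovered the lowest mirrored frequencies by Fourier analysis and saw the fastest growing mode take over, most rapidly for $\ell=0$. They also suggested that all overtones may be excited, and asked whether the data can select a single frequency. Their comparison leaves open whether the mirrored states account for the whole solution.

No spectral theorem settles this, because the problem is not self-adjoint. The standard rigorous expansions on BH backgrounds consist of finitely many modes and a remainder [7,8], and the modes can miss a solution altogether [8]. Convergent expansions are known for potentials with discontinuities [9] and for the Pöschl-Teller potential [10]. For analytic data on Schwarzschild and RN, convergence was conjectured on numerical evidence [11].

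The closest recent work is of two kinds. Refs. [12,13] locate regions of convergence for the Green function from the asymptotics of residues and from light rays bouncing off the singularity. For the exactly solvable BTZ BH, the region is bounded by a ray reflected at infinity [12]. Ref. [14] obtains the asymptotic spacing of cavity modes from bouncing rays. To identify a mode sum with the solution one needs more than such asymptotics, namely control of the transformed field between the poles, in every direction of the lower half plane.

In this paper we obtain that control for the system of [6]. The main result, Theorem 2, is the identity

$$\psi(v,r)=\sum_n c_n e^{-i\omega_n v}\psi_n(r),\qquad v>v_*,$$

where $v$ is advanced time and $v_*$ is an explicit light travel time. Finitely many terms may carry polynomial factors in $v$. Theorem 3 shows that $v_*$ is optimal and characterizes the solutions that have an expansion. Theorem 4 addresses the two questions of [6], and Theorem 5 treats the sum over multipoles.

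The central tool is a uniform two-term formula for the radial function. We derive it by matching to Bessel functions at $r=0$. This idea is due to Motl and Neitzke [15] (see also [16]), and we supply it with error bounds.

Section II fixes the setting. Section III relates the evolution to the radial equation and derives the estimates. The theorems are stated and proved in Sec. IV, and Sec. V discusses their scope. Throughout, $G=c=\hbar=1$.

## II. Framework

Let $0<|Q|<M$, $r_\pm=M\pm\sqrt{M^2-Q^2}$ and $f=(r-r_+)(r-r_-)/r^2$. The surface gravities $\kappa_\pm$ enter through

$$a=\frac1{2\kappa_+}=\frac{r_+^2}{r_+-r_-},\qquad b=\frac1{2\kappa_-}=\frac{r_-^2}{r_+-r_-},\qquad a-b=2M .$$

We normalize the tortoise coordinate, $dx/dr=1/f$, by

$$x=r+a\ln\Big(\frac r{r_+}-1\Big)-b\ln\Big(\frac r{r_-}-1\Big),\qquad z=e^{x/a}. \tag{1}$$

The mirror is at $r_m>r_+$, and $x_m=x(r_m)$.

In ingoing coordinates $ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$, and we take the potential $-(Q/r)\,dv$. For a field $\Phi=\psi(v,r)Y_\ell^m/r$ of charge $q$ and mass $\mu\ge0$, the Klein-Gordon equation and the mirror condition are

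$$2\psi_{vr}+(f\psi_r)_r+\frac{2iqQ}{r}\psi_r-U\psi=0,\qquad \psi(v,r_m)=0, \tag{2}$$

with $U=[\ell(\ell+1)+iqQ]/r^2+\mu^2+f'/r$. A prime means $d/dr$. For time dependence $e^{-i\omega v}$ we get

$$L_\omega\psi\equiv(f\psi')'-2ip\,\psi'-U\psi=0,\qquad p=\omega-qQ/r. \tag{3}$$

Define $\sigma_\pm=\omega-qQ/r_\pm$ and

$$\Theta=\omega x-qQ\,y,\qquad y=\frac{r_+\ln(r/r_+-1)-r_-\ln(r/r_--1)}{r_+-r_-}.$$

Then $\Theta_x=p$, and $R=e^{-i\Theta}\psi$ obeys

$$R_{xx}+(p^2-V)R=0,\qquad V=f\Big(\frac{\ell(\ell+1)}{r^2}+\mu^2+\frac{f'}r\Big). \tag{4}$$

The exponents of (3) at $r_+$ are $0$ and $i\sigma_+/\kappa_+$. Let $H(r;\omega)$ be the solution analytic at $r_+$ with $H(r_+)=1$. By the Frobenius recursion it is meromorphic in $\omega$, with at most simple poles at the *Matsubara points* $\sigma_+=-ik\kappa_+$, $k=1,2,\dots$. The residues are multiples of the solution of exponent $k$.

The mirrored frequencies $\omega_n$ are the zeros of the entire function

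$$E(\omega)=H(r_m;\omega)/\Gamma(1-i\sigma_+/\kappa_+).$$

They are exactly the frequencies at which (3) has a non-zero solution $\psi_n$ that is analytic at $r_+$ and vanishes at $r_m$. This includes any Matsubara point where the residue of $H$ vanishes identically, since all solutions are analytic there.

We write $\eta=\max(0,-\mathrm{Im}\,\omega)$. Except in Sec. IV C, $\ell$ is fixed, and constants may depend on the parameters and the data.

## III. Time domain analysis

### A. Energy bound and Laplace transform

Data are posed on a slice $\Sigma=\{v=\tau(r)\}$. It is either the Kerr-Schild slice $\tau=r$ used in [6], or an ingoing light cone $\tau=\text{const}$. We consider solutions smooth on $v\ge\tau(r)$, $r_+\le r\le r_m$, and denote the restrictions of $\psi$ and $\psi_r$ to $\Sigma$ by $u_0$ and $u_1$.

Multiplying (2) by $\bar\psi_r$ gives, for $v\geq\tau(r_m)$,

$$\frac d{dv}\int|\psi_r|^2dr=-\tfrac12 f|\psi_r|^2\Big|_{r_m}+\int\Big[\mathrm{Re}(U\psi\bar\psi_r)-\tfrac12f'|\psi_r|^2\Big]dr .$$

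By the Poincaré and Gronwall inequalities, solutions are $O(e^{\gamma_0v})$ for some $\gamma_0\geq0$. In particular $\mathrm{Im}\,\omega_n\le\gamma_0$. We fix any $c_0>\gamma_0$ and work in the half plane $\Pi=\{\mathrm{Im}\,\omega\le c_0\}$.

For $\mathrm{Im}\,\omega>\gamma_0$, the transform $\hat\psi=\int_{\tau(r)}^\infty e^{i\omega v}\psi\,dv$ is bounded in $r$ and satisfies

$$L_\omega\hat\psi=J\equiv e^{i\omega\tau}\big[(2-f\tau')u_1+2ip\tau'u_0\big]-\big(f\tau'e^{i\omega\tau}u_0\big)'. \tag{5}$$

The homogeneous solution of exponent $i\sigma_+/\kappa_+$ is unbounded at these frequencies. Hence, for any solution $P$ of $L_\omega P=J$ that is bounded at $r_+$,

$$\hat\psi(r)=P(r)-P(r_m)\,\frac{H(r)}{H(r_m)} . \tag{6}$$

### B. Transport along outgoing rays

Outgoing rays are the lines of constant $w=ze^{-\kappa_+v}$, and the horizon is $w=0$. In the coordinates $(w,v)$, Eq. (2) reads

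$$\partial_v\psi_w=-\frac{iqQ}{r}\psi_w+\frac{afU}{2w}\,\psi . \tag{7}$$

Its coefficients are analytic, also at $w=0$. Analyticity of $\psi$ at $r_+$ will mean agreement with a convergent power series for small $r-r_+\geq0$.

**Lemma 1.** *Let an outgoing ray $w=w_0\ge0$ meet the cones $v=v'$ and $v=v''$ inside the cavity. If $\psi$ is analytic in $r$ at the first meeting point, it is analytic in $r$ at the second.*

*Proof.* Insert $\psi=\psi(w_0,v)+\int_{w_0}^w\psi_w\,dw$ in (7), treating $\psi(w_0,v)$ as given. This is a linear ordinary differential equation for $\psi_w$ in the Banach space of bounded holomorphic functions on a small disc about $w_0$. It can be solved in both time directions. The same equation has a unique solution among continuous functions of real $w$, so the two solutions agree. ∎

### C. The radial function at large frequency

**Lemma 2.** *The function $r(x)$ is holomorphic in $z$ for $|z|<1$, and hence $2\pi ia$-periodic in $\mathrm{Re}\,x<0$. It continues holomorphically to the strip $|\mathrm{Im}\,x|<2\pi M$. It also continues across the imaginary axis, except at*

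$$\xi_1=-i\pi(a-b),\qquad \xi_2=-i\pi(a+b)\pmod{2\pi ia}.$$

*It vanishes only at these points, where $x-\xi=r^3/3Q^2+O(r^4)$.*

*Proof.* The function $\mathrm{Re}\,x$ is single valued. At $r=it$ it equals

$$\frac{r_+^2\ln(1+t^2/r_+^2)-r_-^2\ln(1+t^2/r_-^2)}{2(r_+-r_-)} .$$

This is positive for $t\neq0$, because $c\ln(1+t^2/c)$ increases with $c$. Moreover $\mathrm{Re}\,x$ is positive on $(0,r_-)$, and tends to $+\infty$ at $r_-$ and at infinity in $\mathrm{Re}\,r\ge0$.

Thus $\mathcal D=\{\mathrm{Re}\,r>0,\ |z|<1\}$ is bounded and avoids the cut of

$$z=(r/r_+-1)(r/r_--1)^{-b/a}e^{r/a},$$

and $|z|=1$ on $\partial\mathcal D$. The map $z$ from $\mathcal D$ to the unit disc is therefore proper. It has a single simple zero, so it is conformal.

Since $dx/dr$ vanishes only at $r=0$, the inverse extends across the image of every other boundary point. Near $r=0$ the rays $\arg r=\mp\pi/3$ lie in $\mathcal D$, and they lead to $\xi_1$ and $\xi_2$ respectively.

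In $\mathrm{Im}\,r<0$ the map $x(r)$ has no critical point, and it diverges at $r_\pm$ and at infinity. The boundary values of $\mathrm{Im}\,x$ are $0$, $-\pi a$ and $-\pi(a-b)$. Every path in $-\pi(a-b)<\mathrm{Im}\,x<0$ therefore lifts. The monodromy theorem and reflection give the strip. ∎

If $d$ is the distance to the nearest point $\xi$, it follows that

$$V=-\frac{2}{9(x-\xi)^2}+O(d^{-5/3}),\qquad p-\omega=O(d^{-1/3}),\qquad p_x=O(d^{-4/3}). \tag{8}$$

The function $\Theta-\sigma_+x$ is single valued on $\mathcal D$. With $\xi_3=\xi_1-2\pi ia$, this gives

$$\Theta(\xi_1)=-i\pi(a\sigma_+-b\sigma_-),\quad \Theta(\xi_2)=-i\pi(a\sigma_++b\sigma_-),\quad \Theta(\xi_3)=\Theta(\xi_1)-2\pi ia\sigma_+ . \tag{9}$$

**Lemma 3.** *Fix $\rho<1$ and $\delta>0$. For large $\omega$ at distance at least $\delta$ from the Matsubara points, $H=1+O(1/|\omega|)$ on $|z|\le\rho$. If $J$ is holomorphic and bounded on a slightly larger disc, the analytic solution of $L_\omega P=J$ with $P(r_+)=0$ obeys $|P|+|P_x|\le C\sup|J|$ on $|z|\le\rho$.*

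*Proof.* Use the algebra norm $\|\sum g_kz^k\|=\sum|g_k|\rho_1^k$, with $\rho_1$ slightly above $\rho$. The function $G=e^{2i(\Theta-\sigma_+x)}$ is holomorphic in $z$, has no zero and does not depend on $\omega$. The equation $L_\omega\psi=J$ becomes

$$\psi=\psi(r_+)+\partial_x^{-1}G\,(\partial_x-2i\sigma_+)^{-1}G^{-1}f\,(U\psi+J).$$

The inverses act on series without constant term, where $\partial_xz^k=(k/a)z^k$. The norm of $\partial_x^{-1}G(\partial_x-2i\sigma_+)^{-1}$ is at most

$$\sup_{k\ge1}\frac{a^2\|G\|}{k\,|k-2ia\sigma_+|}\le\frac{C}{|\omega|},$$

as one sees by separating $k\le a|\sigma_+|$ from $k>a|\sigma_+|$. The Neumann series and Cauchy's estimate finish the proof. ∎

**Proposition.** *Uniformly for $x$ in compact real intervals, as $|\omega|\to\infty$ in $\Pi$,*

$$\sinh(2\pi a\sigma_+)\,H=\sinh(2\pi a\sigma_+)-i\sqrt3\,e^{2i\Theta}\cosh(2\pi b\sigma_-)+O(\epsilon N_x), \tag{10}$$

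*where $\epsilon=|\omega|^{-1/3}$ and $N_x=e^{2\pi a|\mathrm{Re}\,\omega|}+e^{2\pi b|\mathrm{Re}\,\omega|+2x\eta}$.*

*Proof.* Complex conjugation, combined with $(\omega,q)\to(-\bar\omega,-q)$, preserves (3) and (10). So we may take $\mathrm{Re}\,\omega\ge0$. We may also keep a distance $\delta$ from the Matsubara points, because the error in (10) is entire and the maximum principle fills in the omitted discs.

*Step 1: the singular points.* Put $\zeta=\omega(x-\xi)$. By (8), on $|\zeta|=1$ Eq. (4) is

$$R_{\zeta\zeta}+\Big[1+\frac{2}{9\zeta^2}+O(\epsilon)\Big]R=0 .$$

Without the error term it is solved by

$$h_\pm(\zeta)=\sqrt{\pi\zeta/2}\;e^{\pm i\pi/3}H^{(1,2)}_{1/6}(\zeta).$$

We use two facts about Hankel functions [17]. First, $m_\pm=e^{\mp i\zeta}h_\pm$ satisfy $m_\pm=1+O(1/\zeta)$ and $dm_\pm/d\zeta=O(1/\zeta^2)$ for $|\zeta|\ge1$, in closed subsectors of $-\pi<\pm\arg\zeta<2\pi$. Second,

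$$h_+(\zeta e^{-i\pi})=h_-(\zeta)+s\,h_+(\zeta),\qquad s=-2i\cos\frac\pi6=-i\sqrt3 .$$

*Step 2: the segments.* Follow the straight segments $\xi_3\to\xi_2\to\xi_1\to x$. Truncate them at distance $1/|\omega|$ from the singular points, and pass each of these on its left along $|\zeta|=1$. At the start of a segment, $-\pi/2\le\arg\zeta\le\pi-c$ for a fixed $c>0$. At the end of a vertical segment, $\pi\le\arg\zeta\le3\pi/2+o(1)$.

On each segment set $R^0_\pm=e^{\pm i\Theta}m_\pm\tilde m_\pm$. Here $m_\pm$ use the variable $\zeta$ of the initial point. The factors $\tilde m_+=m_+$ and $\tilde m_-=e^{i\zeta}h_+(\zeta e^{-i\pi})$ use that of the final point, and are replaced by $1$ on the last segment. All four factors lie in their sectors of validity.

The double poles in (8) cancel when $R^0_\pm$ is inserted in (4), leaving a residual $O(d^{-5/3}|e^{\pm i\Theta}|)$. The Wronskian of $R_-^0$ and $R_+^0$ is $2i\omega[1+o(1)]$. Variation of constants therefore gives a system with coefficients $O(d^{-5/3}/|\omega|)$, multiplied by $e^{\pm2i\Theta}$ off the diagonal. The integral of $d^{-5/3}/|\omega|$ is $O(\epsilon)$.

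Along a straight segment, $\mathrm{Im}\,\Theta=\mathrm{Im}(\omega x)+O(1)$ is monotone up to a bounded term. Start the Volterra iteration for each solution at the end where its exponential is smaller. The exponential factors in the kernels are then bounded. We obtain exact solutions $R_\pm$ such that $(R_\pm,\partial_xR_\pm/\omega)$ differs from $(R^0_\pm,\partial_xR^0_\pm/\omega)$ by $O(\epsilon|e^{\pm i\Theta}|)$.

*Step 3: periodicity.* At the top of the small circle about $\xi_j$, write the Cauchy data of $e^{-i\Theta}H$ as those of $e^{-i\Theta(\xi_j)}(\alpha_jh_-+\beta_jh_+)$. On these circles $\Theta-\Theta(\xi)=\zeta+O(\epsilon^2)$. Steps 1 and 2 show that moving up from $\xi$ to the next point $\xi'$ acts as

$$(\alpha,\beta)\mapsto(\alpha,\ s\alpha+D\beta)+O\big(\epsilon(|\alpha|+|\beta|)\big),\qquad D=e^{2i[\Theta(\xi')-\Theta(\xi)]} .$$

By (9), the two successive values of $D$ are $A=e^{-4\pi(a\sigma_+-b\sigma_-)}$ and $B=e^{-4\pi b\sigma_-}$. Both are bounded for $\mathrm{Re}\,\omega\geq0$.

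Since $H$ is periodic, $(\alpha_3,\beta_3)=(\alpha_1,\beta_1)$. Also $1-AB=1-e^{-4\pi a\sigma_+}$ stays away from zero. Hence

$$\beta_1=\alpha_1\Big[s\frac{1+B}{1-AB}+O(\epsilon)\Big].$$

The last segment now yields

$$H=\alpha_1\Big\{1+O(\epsilon)+\Big[s\frac{1+B}{1-AB}+O(\epsilon)\Big]e^{2i[\Theta-\Theta(\xi_1)]}\Big\}.$$

The exponential has size $e^{2x\eta-4\pi M\mathrm{Re}\,\omega}$, which at $x=-a$ is exponentially small in $|\omega|$. Lemma 3 then forces $\alpha_1=1+O(\epsilon)$. Finally,

$$\frac{1+B}{1-AB}\,e^{-2i\Theta(\xi_1)}=\frac{\cosh(2\pi b\sigma_-)}{\sinh(2\pi a\sigma_+)},$$

which gives (10). ∎

**Corollary.** *The number of mirrored frequencies in a unit disc is uniformly bounded. For large $\omega\in\Pi$ at distance at least $\delta$ from them and from the Matsubara points,*

$$|H(r)/H(r_m)|\le C_\delta,\qquad r_+\le r\le r_m. \tag{11}$$

*Proof.* Let $F=\sinh(2\pi a\sigma_+)H(r_m)$, and take any sequence $\nu_j\to\infty$ in $\Pi$. By (10), a subsequence of $F(\nu_j+t)/N_{x_m}(\nu_j)$ converges locally uniformly in $t$. The limit is a combination of $e^{\pm2\pi at}$ and $e^{(2ix_m\pm2\pi b)t}$ whose coefficients do not all vanish. The four exponents are distinct, so the limit is not identically zero.

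Hurwitz's theorem now bounds the local number of zeros. It also shows that $|F|\ge c_\delta N_{x_m}$ at distance $\delta$ from them. As $N_x$ is non-decreasing in $x$, (11) follows from (10) for $x\ge-a$, and from Lemma 3 for $x\le-a$. ∎

## IV. Results

### A. High overtones

**Theorem 1.** *With finitely many exceptions, the mirrored frequencies are as follows.*

*(i) If $x_m>0$, they are simple and form three sequences,*

$$\omega_n^\pm=\frac{\pm\pi(n-\frac14)+\frac i4\ln3+qQ\,[y(r_m)\pm i\pi]}{x_m\pm2\pi iM}+O(n^{-1/3}),$$

$$\omega_n^0=\frac{qQ}{r_-}-i\kappa_-\Big(n+\frac12\Big)+O(n^{-1/3}).$$

*(ii) If $x_m<0$, they are simple and $\omega_n=qQ/r_+-i\kappa_+n+O(n^{-1/3})$.*

*(iii) If $x_m=0$, they lie in a vertical strip.*

*In all cases $-\mathrm{Im}\,\omega_n\ge c|\omega_n|-C$ for some $c>0$.*

*Proof.* Evaluate (10) at the mirror, and first let $x_m>0$. In a fixed vertical strip the mode condition becomes $\cosh(2\pi b\sigma_-)=O(\epsilon)$.

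Outside a sufficiently wide strip, a zero requires the two terms of $N_{x_m}$ to be comparable. Then $x_m\eta=2\pi M|\mathrm{Re}\,\omega|+O(1)$. Since $a\sigma_+-b\sigma_-=2M\omega-qQ$, the condition for $\pm\mathrm{Re}\,\omega>0$ is

$$\pm i\sqrt3\,\exp\big[2i\Theta(r_m)\mp2\pi(2M\omega-qQ)\big]=1+O(\epsilon).$$

Rouché's theorem gives (i).

For $x_m<0$, the second term of $N_{x_m}$ is exponentially smaller than the first. The zeros are then those of the sinh up to $O(\epsilon)$, which is (ii). For $x_m=0$, the sinh dominates when $|\mathrm{Re}\,\omega|$ is large, which is (iii). ∎

The spacing of $\omega_n^\pm$ is the charged counterpart of that in [14]. The radius $x=0$ is the RN analogue of the bounce radius of [13]. Purely damped modes of neutral fields are known for charged anti-de Sitter BHs [18]. Here the vertical sequence $\omega_n^0$ measures both the surface gravity and the electric potential of the *inner* horizon. The cavities of [6] fall under (i).

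### B. The mode expansion

Fix $r_0\in(r_+,r_m)$ and put $x_0=x(r_0)$. We consider two classes of data.

- **(A)** $u_0=u_1=0$ for $r\le r_0$.
- **(B)** $\Sigma$ is a cone, $x_0<0$, and on $[r_+,r_0]$ the datum $u_0$ agrees with a function holomorphic near the closed disc $|z|\le e^{x_0/a}$.

The outgoing ray that leaves $\Sigma$ at $r_0$ reaches the mirror at

$$v_*=\tau(r_0)+2(x_m-x_0). \tag{12}$$

**Theorem 2.** *In both cases $\hat\psi$ continues meromorphically, with poles only at mirrored frequencies, and*

$$\psi(v,r)=\sum_nT_n(v,r),\qquad T_n=-i\operatorname*{Res}_{\omega=\omega_n}e^{-i\omega v}\hat\psi, \tag{13}$$

*for all $v>v_*$ and $r_+\le r\le r_m$. If $x_m\ne0$, all but finitely many terms have the form $c_ne^{-i\omega_nv}\psi_n(r)$ and satisfy*

$$\sup_r|T_n|\le C|\omega_n|\,e^{-|\mathrm{Im}\,\omega_n|(v-v_*)}. \tag{14}$$

*The series therefore converges absolutely and geometrically. If $x_m=0$, (14) holds locally uniformly in $v$ once the terms are grouped in clusters of bounded size.*

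*Proof.* In case (A), let $P$ be the solution of (5) that vanishes for $r\le r_0$. It is entire in $\omega$. In case (B), take the analytic solution with $P(r_+)=0$ and continue it along the real axis. It has at most simple poles at the Matsubara points, with residues proportional to the solution of exponent $k$.

In either case the double poles of $P(r)H(r_m)-P(r_m)H(r)$ cancel. By (6), $E\hat\psi$ is entire. At a simple zero of $E$, the residue of $\hat\psi$ is thus a multiple of the mirrored state.

For $x\ge x_0$ we have $P_{xx}=2ipP_x+fUP+fJ$, so

$$\frac{d}{dx}\big(|P|+|P_x|\big)\le(2\eta+C)\big(|P|+|P_x|\big)+C(1+|\omega|)e^{\eta\tau}.$$

The initial value at $x_0$ is zero in case (A). In case (B) it is $O(e^{\eta\tau})$, by Lemma 3. Since $\tau-2x$ decreases with $x$,

$$|P(r)|\le C(1+|\omega|)\,e^{\eta v_*}. \tag{15}$$

This holds on all of $\Pi$ in case (A), and at the frequencies allowed by Lemma 3 in case (B).

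Combining (6), (11) and (15) gives

$$|\hat\psi|\le C|\omega|\,e^{\eta v_*} \tag{16}$$

for large $\omega\in\Pi$ at distance at least $3\delta$ from the mirrored frequencies. The maximum principle has removed the restriction near the Matsubara points.

By the Corollary, for small $\delta$ the excluded discs form clusters of bounded diameter and perimeter. For $x_m\neq0$, each distant cluster contains a single simple pole, by Theorem 1. Integrating (16) around each cluster gives (14).

Now let $\chi(v)$ be smooth with compact support in $[v_1,\infty)$, where $v_1>v_*$. Then

$$\int\chi\psi\,dv=\frac1{2\pi}\int_{\mathrm{Im}\,\omega=c_0}\check\chi\,\hat\psi\,d\omega,\qquad \check\chi=\int\chi e^{-i\omega v}dv=O\big(|\omega|^{-N}e^{-\eta v_1}\big)$$

for every $N$. Close the contour with large arcs in $\Pi$, deformed around the clusters. Their length is $O(|\omega|)$, so by (16) their contribution tends to zero.

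This proves (13) in the sense of distributions. By (14) and Theorem 1 the series converges locally uniformly, so the identity holds pointwise. ∎

The amplitudes are explicit. In case (A), at a simple frequency that is not a Matsubara point, (6) and the Wronskian identity for $H$ and $P$ give

$$T_n=-i\,\frac{\int_{r_0}^{r_m}e^{-2i\Theta}HJ\,dr}{\big[fe^{-2i\Theta}\,\partial_rH\,\partial_\omega H\big]_{r_m}}\;H(r)\,e^{-i\omega v}\bigg|_{\omega=\omega_n}.$$

Only finitely many terms grow. The excited modes of largest $\mathrm{Im}\,\omega_n$ therefore dominate at late times, as observed in [6].

From now on we assume $x_m\ne0$.

**Optimality.** We say that $\psi$ *has a mode expansion for $v>v_1$* if it equals there some series $\sum c_ne^{-i\omega_nv}\psi_n(r)$ that converges uniformly in $r$ for each $v$. Finitely many terms may instead be $e^{-i\omega_nv}$ times a polynomial in $v$ with coefficients analytic in $r$.

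**Theorem 3.** *(i) A smooth solution has a mode expansion at late times if and only if it is analytic in $r$ at the horizon on one ingoing cone, and hence on every one.*

*(ii) In case (A), let $r_0$ be the inner edge of the support of the data. Suppose that $\Sigma$ is a cone, or that $|\psi_v|\le C|\psi|$ on $\Sigma$ near $r_0$. Then $\psi$ has no mode expansion for $v>v_1$ if $v_1<v_*$.*

The condition in (ii) covers both momentarily static data and truncated mirrored states.

*Proof.* We first show that the sum of a mode expansion is analytic in $r$ on $[r_+,r_m]$ for each $v>v_1$.

Normalize $\sup|\psi_n|=1$ on that interval. Equation (3) and interpolation give $\psi_n'=O(|\omega_n|)$ on an interior subinterval. Apply Gronwall's inequality from there along a fixed curve closely surrounding $[r_+,r_m]$. By the maximum principle, $|\psi_n|\le Ce^{C|\omega_n|}$ inside the curve.

For any $\theta>0$, the two-constants theorem improves this to $Ce^{\theta|\omega_n|}$ on a smaller complex neighbourhood of the interval. The terms of the series are bounded at a time between $v_1$ and $v$. By Theorem 1, the series at time $v$ then converges uniformly on that neighbourhood if $\theta$ is small. This proves the claim.

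(i) Necessity follows from the claim and Lemma 1. For sufficiency, use Lemma 1 to pass to a cone that reaches the mirror. On this cone (B) holds for $r_0$ close to $r_+$, and Theorem 2 applies.

(ii) Suppose an expansion exists with $v_1<v_*$. Then $\psi$ is analytic in $r$ at a point of the outgoing ray from $r_0$, before this ray meets the mirror. If $\Sigma$ is spacelike, extend $\psi$ slightly to its past near $r_0$.

By Lemma 1, $\psi$ is analytic at $r_0$ on the cone $v=\tau(r_0)$. By causality it vanishes on this cone for $r\le r_0$, so it vanishes on the cone near $r_0$. If $\Sigma$ is that cone, this contradicts the choice of $r_0$.

If $\tau=r$, consider the small triangle of size $\theta$ bounded by that cone, by $\Sigma$ and by an outgoing ray. Integrating (7) from the cone gives $\sup|\psi_r|\le C\theta\sup|\psi|$ in the triangle.

On $\Sigma$ we have $|u_0'|\le|u_1|+C|u_0|$ and $u_0(r_0)=0$. Integrating first along $\Sigma$ and then along cones gives $\sup|\psi|\le C\theta\sup|\psi_r|$. For small $\theta$ the field vanishes in the triangle, which is again a contradiction. ∎

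**Gaussian initial data.** Take the static Gaussians of [6], adjusted near the mirror to be compatible with the boundary condition. They are analytic near $r_+$, and the Kerr-Schild slice is non-characteristic there.

By the Cauchy-Kovalevskaya theorem and uniqueness in the domain of dependence, the solution is analytic at the horizon on the cones just after the initial time. Theorem 3(i) applies. After a finite time, these evolutions are exactly convergent sums of mirrored states.

**Regularized mirrored states.** In the variables of (2), a mirrored state is regular at the horizon, and its own data excite a single frequency. Cutting it off near the horizon changes this completely, however thin the affected region is.

**Theorem 4.** *Let $q\ne0$, and take non-zero data of class (A). Then*

$$\sum_{n:\;T_n\equiv0}\frac1{1+|\omega_n|}<\infty .$$

*In each sequence of Theorem 1, the overtones that are not excited have density zero.*

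*Proof.* At a simple zero of $E$, the term $T_n$ is a non-zero multiple of $P(r_m)H(r)/\Gamma(1-i\sigma_+/\kappa_+)$. The factor $H/\Gamma$ can vanish identically only at a Matsubara point. There $\mathrm{Re}\,\sigma_-$ is a non-zero constant, so the cosh in (10) stays away from zero. Evaluating (10) at $x=a$ then excludes this possibility for large $n$.

Thus, for large $n$, $T_n\equiv0$ implies $P(r_m;\omega_n)=0$. By (15), the function $e^{-i\omega v_*}P(r_m;\omega)/(\omega-i)$ is bounded and holomorphic in the lower half plane. Unless it vanishes identically, its zeros obey the Blaschke condition

$$\sum\frac{|\mathrm{Im}\,\omega|}{1+|\omega|^2}<\infty .$$

With Theorem 1, this is the assertion.

It remains to exclude $P(r_m;\cdot)\equiv0$. In that case $\hat\psi=P$ is entire and vanishes for $r\leq r_0$. So $\psi$ vanishes on the horizon and, by (13), for $v>v_*$. Integrating (2) from $r_+$ gives

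$$2\psi_v+f\psi_r+\frac{2iqQ}r\psi=\int_{r_+}^r\Big(U-\frac{2iqQ}{r^2}\Big)\psi\,dr .$$

Multiply by $\bar\psi$, take the real part and integrate. The boundary terms vanish, and we obtain $\big|\frac d{dv}\|\psi\|^2_{L^2}\big|\le C\|\psi\|^2_{L^2}$. Hence $\psi=0$ for all $v\ge\tau(r_m)$.

Solving (7) backwards from this cone, with zero values on the horizon, gives $\psi=0$ down to $\Sigma$. The data would then be zero. ∎

### C. The sum over multipoles

The time $v_*$ does not depend on $\ell$. So for smooth Kerr-Schild data with no symmetry, vanishing for $r\le r_0$,

$$\Phi=\frac1r\sum_{\ell,m}Y_\ell^m\Big(\sum_nT_{\ell mn}\Big),\qquad v>v_*. \tag{17}$$

We now show that the brackets cannot in general be removed. For an axisymmetric solution and a time $v_1$, write

$$T_{\ell0n}(v,r_+)=\sum_jc_{nj}\frac{(v-v_1)^j}{j!}e^{-i\omega_n(v-v_1)},\qquad S_\ell(v_1)=\sum_{n,j}|c_{nj}| .$$

If all frequencies are simple, $S_\ell(v_1)=\sum_n|T_{\ell0n}(v_1,r_+)|$.

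**Theorem 5.** *Suppose the cavity contains the photon sphere, that is, $r_m\ge\frac12\big(3M+\sqrt{9M^2-8Q^2}\big)$. Then there are smooth data of class (A) with $\sum_\ell S_\ell(v_1)=\infty$ for every $v_1>v_*$.*

*Proof.* Set $M=1$ and $W=f/r^2$. For $k>\sqrt{\max W}$ let

$$\mathcal T(k)=\int_{-\infty}^{x_m}\Big(\frac k{\sqrt{k^2-W}}-1\Big)dx .$$

The maximum of $W$ is a critical point, at the photon sphere. Therefore $\mathcal T\to\infty$ as $k^2\downarrow\max W$. Fix $k$ and put $\nu_\ell=k\ell-i\ln\ell$. We claim that, as $\ell\to\infty$,

$$\ln|H(r_m;\omega)|=-\mathcal T\ln\ell+O(1),\qquad|\omega-\nu_\ell|\le1. \tag{18}$$

The function $Y=H_x/H$ solves $Y_x+Y^2-2ipY=fU$. With $\tilde k=\omega/\ell$, this equation has a formal solution in powers of $1/\ell$ that begins with

$$i\ell\Big(\tilde k-\sqrt{\tilde k^2-W}\Big).$$

The recursion divides only by $\sqrt{\tilde k^2-W}$. All terms are therefore analytic near $[r_+,r_m]$ and vanish at $r_+$. Let $Y^N$ be a truncation with residual $O(\ell^{-N})$. Then $Z=Y-Y^N$ obeys

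$$(\partial_x-2i\sigma_+)Z=\big[2i(p-\sigma_+)-2Y^N\big]Z-Z^2+O(\ell^{-N}).$$

Use the norm of Lemma 3 on a disc of radius $\rho$. The inverse of the operator on the left has norm $O(1/\ell)$, and the bracket has norm $O(\rho\ell)$. For small fixed $\rho$, the contraction principle gives $Z=O(\ell^{-N})$.

On the remaining finite $x$ interval, $p^2-V=\ell^2(k^2-W)+O(\ell\ln\ell)$. Gronwall's inequality for $|R_x|^2+\ell^2(k^2-W)|R|^2$ shows that errors grow at most by a power of $\ell$ that is independent of $N$. For large $N$, therefore,

$$H(r_m)=[1+o(1)]\exp\int_{-\infty}^{x_m}Y^Ndx .$$

Expanding about real $\tilde k$ gives (18). In particular, no mirrored frequency lies within distance $1$ of $\nu_\ell$.

Take $u_0=0$ and $u_1=\chi(\ell^2(r_m-r))$, where $\chi\ge0$ is a non-zero bump function supported in $(1,2)$. Across this short interval (5) gives

$$P(r_m)=\frac{1+o(1)}{f(r_m)}\int(r_m-r)J\,dr ,$$

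so $|P(r_m;\nu_\ell)|\ge c\ell^{-4}$. By (6) and (18), $|\hat\psi(r_+;\nu_\ell)|\ge c\,\ell^{\mathcal T-4}$.

On the other hand, (13) and analytic continuation give

$$\hat\psi(r_+;\omega)=\int_{r_+}^{v_1}e^{i\omega v}\psi\,dv+e^{i\omega v_1}\sum_{n,j}c_{nj}\Big(\frac i{\omega-\omega_n}\Big)^{j+1}.$$

The standard energy estimate on Kerr-Schild slices bounds $\psi$ on finite time intervals, uniformly in $\ell$. Hence $|\hat\psi(r_+;\nu_\ell)|\le\ell^{v_1}[C+S_\ell(v_1)]$, and so

$$S_\ell(v_1)\ge c\,\ell^{\mathcal T-v_1-4}-C$$

uniformly for bounded $v_1>v_*$.

Since $\mathcal T$ can be taken arbitrarily large, there is an increasing sequence $\ell_j$ with $S_{\ell_j}(v_1)\ge\ell_j^{\,j}$ for $v_*<v_1\le j$. Superpose these data with weights $\ell_j^{-j}$. The result is smooth, vanishes to infinite order at the mirror, and has $\sum_\ell S_\ell(v_1)=\infty$ for every $v_1>v_*$. ∎

## V. Conclusions

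For a charged BH in a cavity, the time domain and frequency domain descriptions of each multipole coincide exactly after a finite time, provided the solution is analytic at the horizon. Away from the exceptional radius $x_m=0$, we have shown that this condition is also necessary.

For data supported away from the horizon, the waiting time is the light travel time (12). Such data excite almost every overtone. This confirms the suggestion of [6] up to a set of density zero, and shows that they can never select a single frequency. When the cavity contains the photon sphere, the overtones must in general be summed before the multipoles.

The results concern test fields on sub-extremal backgrounds. They do not determine the low-lying frequencies, so we have not proved the ordering of the $\ell=0$ and $\ell=1$ growth rates found numerically in [4,6]. We make no claim that the waiting time is optimal for data of class (B). The absolute convergence of (17) for a mirror inside the photon sphere remains open.
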